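\documentclass{birkjour}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NX}{\mathcal{N}(X)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Approximation properties in every equivalent norm]{Approximation properties in every equivalent norm pass to the dual with the same constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove that if a real or complex Banach space $X$ has the metric approximation property (MAP) in every equivalent norm, then $X^*$ has the MAP. This solves a problem recorded in Casazza's survey on approximation properties. It is actually enough to assume the MAP for a non-empty open set of norms. Hence either all equivalent norms on $X$, and all their dual norms, have the MAP, or the norms failing it form a dense open set.\smallskip

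For every $\lambda\geq 1$ we show that $X$ has the $\lambda$-bounded approximation property in every equivalent norm if, and only if, $X^*$ has it in every equivalent dual norm. This replaces the constant $2\lambda(1+4\lambda)$ in the 1973 theorem of Figiel and Johnson by $\lambda$. The passage to the dual also holds for the compact approximation property. Spaces satisfying these conditions cannot contain $\ell_1$. As an application, we determine the Banach lattices, C$^*$-algebras and JB$^*$-triples having the MAP in every equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

An isometric property of a Banach space becomes an isomorphic one when it is required of all equivalent norms, and the resulting condition often carries information about the dual space. The approximation properties provide a classical instance. A Banach space $X$ has the \emph{approximation property} (AP) if its identity can be approximated, uniformly on compact sets, by finite rank operators. If these operators can be chosen of norm at most $\lambda$, then $X$ has the \emph{$\lambda$-bounded approximation property} ($\lambda$-BAP). The $1$-BAP is called the \emph{metric approximation property} (MAP). Each of these properties descends from $X^*$ to $X$. None of them ascends, since there are spaces with a monotone basis whose duals fail the AP (see \cite{Casazza} for these facts).\smallskip

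The picture changes when all equivalent norms are considered. W.B. Johnson proved in 1972 that if $X$ has the MAP in every equivalent norm, then $X^*$ has the AP \cite{Johnson}. One year later, T. Figiel and W.B. Johnson showed that if $X$ has the $\lambda$-BAP in every equivalent norm, then $X^*$ has the $2\lambda(1+4\lambda)$-BAP \cite{FigielJohnson}. Combined with Enflo's example \cite{Enflo}, this gave the first space with the AP which fails the $\lambda$-BAP for every $\lambda$. For $\lambda=1$ the Figiel--Johnson theorem gives the $10$-BAP, and it leaves open the following question (see \cite[Problem 3.12]{Casazza}):

\begin{quote}\emph{If $X$ has the MAP in every equivalent norm, must $X^*$ have the MAP?}
\end{quote}

The answer is affirmative when $X^*$ has the Radon--Nikod\'ym property, because for such duals the AP implies the MAP \cite[Theorem VIII.4.1]{DiestelUhl}. G. Godefroy and P.D. Saphar lifted the MAP from $X$ to $X^*$ for spaces with the unique extension property, a class containing all spaces which are Hahn--Banach smooth in their biduals (see \cite{GodefroySaphar}, and \cite{Oja} for further lifting theorems). For arbitrary spaces, \AA. Lima and E. Oja obtained a weak counterpart: $X^*$ has the AP if, and only if, $X$ has the so-called weak MAP in every equivalent norm \cite[Theorem 4.2]{LimaOja}. A positive answer would have followed from Johnson's theorem if the AP implied the MAP for all dual spaces. This route has recently been closed. A preprint by OpenAI provides, for each $\lambda$, an equivalent norm on real $\ell_1$ failing the $\lambda$-BAP (see \cite{OpenAI} and the statement in \cite[\S 2]{Ma}). Y. Ma has deduced that a dual space can have the AP and fail the $\lambda$-BAP for every $\lambda$ \cite{Ma}.\smallskip

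In this paper we answer the question affirmatively for all real and complex Banach spaces, and under a weaker, local, hypothesis. We prove in section~\ref{sec: faces} (see Theorem~\ref{t metric} and Corollary~\ref{c MAP}) that the following statements are equivalent for every Banach space $X$:
\begin{enumerate}[$(a)$]
\item $X$ has the MAP for all norms in some non-empty open set of equivalent norms.
\item $X$ has the MAP in every equivalent norm.
\item $X^*$ has the MAP in every equivalent dual norm.
\end{enumerate}
The argument is geometric. We cut a prescribed unit ball along finitely many parallel affine subspaces of finite codimension, and attach small copies of the sections to a second unit ball, as faces. The functionals supporting these faces have unique Hahn--Banach extensions. This forces a contraction which almost fixes enough vectors to almost preserve each face, and hence the prescribed ball.\smallskip

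A different method is needed for $\lambda>1$. In section~\ref{sec: l1} we extend the renorming theorem for $\ell_1$ to every Banach space containing a copy of $\ell_1$, complemented or not, and to approximation by compact operators (cf. Theorem~\ref{t superspaces}). The remaining spaces are treated in section~\ref{sec: bounded} by means of a theorem of R. Haydon. The conclusion, stated in Corollary~\ref{c BAP}, is the Figiel--Johnson theorem with no loss in the constant. For each $\lambda\geq 1$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ has the $\lambda$-BAP in every equivalent norm.
\item $X^*$ has the $\lambda$-BAP in every equivalent dual norm.
\end{enumerate}

Section~\ref{sec: applications} contains the applications. On a space containing $\ell_1$, every equivalent norm is a limit of norms failing the MAP. In particular, there are dual spaces failing the MAP which are arbitrarily close to $\ell_\infty$ in the Banach--Mazur distance. We also show that a real or complex C$^*$-algebra or JB$^*$-triple has the MAP in every equivalent norm precisely when it does not contain $\ell_1$.\smallskip

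Finally, in section~\ref{sec: revisited} we give a short proof of the renorming theorem for $\ell_1$ quoted above, valid for both scalar fields. Our results are therefore logically independent of \cite{OpenAI}.

\subsection{Notation and preliminaries}

Throughout the paper, $(X,\|\cdot\|)$ is an infinite dimensional Banach space over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$, with closed unit ball $B_X$. Distances refer to $\|\cdot\|$. We write $\NX$ for the set of all equivalent norms on $X$, with the topology of uniform convergence on $B_X$. The sets
$$\{q\in\NX : (1+\delta)^{-1}p\leq q\leq (1+\delta)p\}\qquad (\delta>0)$$
form a basis of neighbourhoods of $p\in\NX$. The closed unit ball of $p$ is denoted by $B_p$, and its dual and bidual norms by $p^*$ and $p^{**}$. The norm of an operator $T$ on $(X,p)$ is denoted by $p(T)$.\smallskip

We shall work with the convex approximation properties of A. Lissitsin and E. Oja \cite{LissitsinOja}. The symbol $\A$ always stands for a convex set of bounded linear operators on $X$ with $0\in\A$. Let $p\in \NX$ and $\lambda\geq1$. The space $(X,p)$ has the \emph{$\lambda$-bounded $\A$-AP} if for every finite set $E\subseteq X$ and every $\varepsilon>0$ there is $T\in\A$ with
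$$p(T)\leq\lambda \quad\hbox{and}\quad \|Tx-x\|<\varepsilon \quad (x\in E).$$
It has the \emph{$\lambda$-bounded duality $\A$-AP} if, for every finite set $F\subseteq X^*$, we can also require that $\|T^*f-f\|<\varepsilon$ for all $f\in F$. We say \emph{metric} instead of $1$-bounded.\smallskip

Bounded nets of operators converge pointwise if, and only if, they converge uniformly on compact sets. So the choice of the finite rank operators for $\A$ gives the $\lambda$-BAP, while the compact operators give the \emph{$\lambda$-bounded compact approximation property} ($\lambda$-BCAP). In both cases the duality version implies that $(X^*,p^*)$ has the corresponding property. Other possible choices are the positive finite rank operators on a Banach lattice, and the finite rank operators leaving a given subspace invariant, as in \cite{FJP}.\smallskip

We gather three routine facts.

\begin{lemma}\label{l routine} Let $p\in\NX$ and $\lambda\geq 1$.
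\begin{enumerate}[$(a)$]
\item If $(X,p)$ has the $\lambda'$-bounded (duality) $\A$-AP for all $\lambda'>\lambda$, then it has the $\lambda$-bounded (duality) $\A$-AP.
\item The norms having the $\lambda$-bounded $\A$-AP form a closed subset of $\NX$.
\item Suppose that for all finite sets $\Xi\subseteq B_{X^{**}}$ and $F\subseteq B_{X^*}$, and every $\varepsilon>0$, there is $T\in\A$ with $p(T)\leq\lambda+\varepsilon$ and $|\xi(T^*f-f)|<\varepsilon$ for $\xi\in\Xi$, $f\in F$. Then $(X,p)$ has the $\lambda$-bounded duality $\A$-AP.
\end{enumerate}
\end{lemma}

\begin{proof} For $(a)$, replace $T$ by $(\lambda/\lambda')T\in\A$, with $\lambda'$ close to $\lambda$. If $(1+\delta)^{-1}p\leq q\leq(1+\delta)p$, then $p(T)\leq(1+\delta)^2q(T)$ for every $T$, so $(b)$ follows from $(a)$.\smallskip

In $(c)$, the same rescaling gives a net $(T_\alpha)$ in $\A$ with $p(T_\alpha)\leq\lambda$ such that $T_\alpha^*f\to f$ weakly for all $f\in X^*$. Then $T_\alpha x\to x$ weakly for all $x\in X$. For finite sets $E\subseteq X$ and $F\subseteq X^*$, Mazur's theorem in $X^E\times (X^*)^F$ provides a convex combination of the $T_\alpha$'s with the required properties.
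\end{proof}

\section{Faces, unique extensions and the metric approximation property}\label{sec: faces}

The use of unique Hahn--Banach extensions to lift the MAP to the dual is well established (cf. \cite{GodefroySaphar,Oja}). Here uniqueness will come from an elementary observation: a functional which almost attains its norm at an inner point of a face almost vanishes in the directions of that face. Estimates of this kind are familiar for tripotents in JB$^*$-triples (see \cite{FriedmanRusso85} and the quantitative version in \cite[Lemma 2.1]{LPSZ}).

\begin{lemma}\label{l unique extension} Let $r\in\NX$, and let $Z$ be a closed subspace of finite codimension in $X$. Suppose that $e+\rho B_Z\subseteq B_r$ for some $e\in X$ and $\rho>0$. Let $\phi\in X^*$ satisfy $r^*(\phi)\leq 1$ and $\phi(e)=1$. Then every net in $B_{r^*}$ which converges to $\phi$ in the weak$^*$-topology converges to $\phi$ in norm. In particular, $\phi$ has a unique norm-preserving extension to $(X^{**},r^{**})$.
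\end{lemma}

\begin{proof} For $\psi\in B_{r^*}$ and $z\in B_Z$ we have $\re\psi(e+\rho z)\leq1$, and hence
$$\rho\,\|\psi|_Z\|\leq 1-\re\psi(e).$$
Thus $\phi|_Z=0$, and $\|\psi_\alpha|_Z\|\to0$ for every net $(\psi_\alpha)$ as in the statement. On a finite dimensional complement of $Z$, pointwise convergence is norm convergence. Therefore $\|\psi_\alpha-\phi\|\to0$. The last assertion follows from Goldstine's theorem applied to $B_{r^*}$.
\end{proof}

The next proposition is the main tool of this section. Observe that the norm $p$ in its statement may be far from $\|\cdot\|$, while the norm $r$ is close to it.

\begin{proposition}\label{p faces} Let $p\in\NX$, let $F\subseteq X^*$ be finite, and let $0<\varepsilon<\frac12$ and $0<\delta<1$. Then there exists $r\in\NX$, with $r\leq\|\cdot\|\leq(1+3\delta)r$, having the following property. If $(T_\alpha)$ is a net of operators on $X$ such that $r(T_\alpha)\leq1$ and $T_\alpha x\to x$ for all $x\in X$, then
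$$\lim_\alpha\|T_\alpha^*f-f\|=0\quad(f\in F),\qquad\hbox{and}\qquad \limsup_\alpha p(T_\alpha)\leq\frac{1}{1-2\varepsilon}.$$
\end{proposition}

\begin{proof} Multiplying $p$ by a constant does not change operator norms, so we may assume that $\|\cdot\|\leq p$. We may also assume that the span of $F$ has dimension $d\geq2$. Put $Z=\bigcap_{f\in F}\ker f$, and let $Q:X\to G=X/Z$ be the quotient map. Then $\dim G=d$.\smallskip

We first select the sections of $B_p$. Bounded subsets of $G$ are totally bounded. So there are $x_1,\ldots,x_m\in X$, with $m\geq d$ and $p(x_i)<1$, such that whenever $p(x)<1$ we have $p(x-x_i-z)<\varepsilon$ for some $i$ and some $z\in Z$. Define
$$S_i=\{z\in Z: p(x_i+z)\leq1\}\qquad(1\leq i\leq m).$$
Each $S_i$ is a convex neighbourhood of $0$ in $Z$ contained in $2B_X$. If $p(x)\leq1-\varepsilon$, the element $z$ above belongs to $S_i$. Consequently
\begin{equation}\label{eq sections}
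(1-\varepsilon)B_p\subseteq\bigcup_{i=1}^m(x_i+S_i)+\varepsilon B_p.
\end{equation}

We next choose the points where these sections will be attached. Let $\|\cdot\|_G$ be the quotient norm of $\|\cdot\|$, and let $|\cdot|_2$ be a Euclidean norm on $G$. Take $(1+\delta)^{-1}<a<1$ and set $n=a\|\cdot\|_G+b|\cdot|_2$, where $b>0$ is so small that $n\leq\theta\|\cdot\|_G$ for some $\theta<1$. The norm $n$ is strictly convex.\smallskip

Fix a basis of $G^*$. There are pairwise linearly independent vectors $y_1,\ldots,y_m\in G$, with $n(y_i)=1$, such that every member $\varphi$ of this basis satisfies $|\varphi(y_i)|=n^*(\varphi)$ for some $i$. Indeed, take a norming vector for each member of the basis, discard those proportional to earlier ones, and complete the list, which is possible because $d\geq2$. Since $\|y_i\|_G\leq 1/a<1+\delta$, we can pick $e_i\in X$ with $Qe_i=y_i$ and $\|e_i\|\leq1+\delta$. Put
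$$C_i=e_i+\delta S_i,\qquad W=B_X\cup C_1\cup\cdots\cup C_m,$$
and let $r$ be the norm whose closed unit ball is the closed absolutely convex hull of $W$. Then
$$B_X\subseteq B_r\subseteq(1+3\delta)B_X\subseteq 4B_X.$$
Moreover, $n(Qx)\leq r(x)$ for all $x\in X$, because $n\circ Q\leq 1$ on $W$.\smallskip

For each $i$ choose $\varphi_i\in G^*$ with $n^*(\varphi_i)=\varphi_i(y_i)=1$, and write $\phi_i=\varphi_i\circ Q$. By strict convexity, $|\varphi_i(y_j)|<1$ for $j\neq i$. After increasing $\theta<1$ if necessary, we thus have
$$\phi_i=1 \hbox{ on } C_i,\qquad |\phi_i|\leq\theta\hbox{ on } W\setminus C_i\qquad (1\leq i\leq m).$$

\noindent\emph{Claim: for every $i$ and every $x\in B_r$,}
\begin{equation}\label{eq exposed}
\dist(x,C_i)^2\leq\frac{64}{1-\theta}\,\big(1-\re\phi_i(x)\big).
\end{equation}
The left hand side is convex and continuous in $x$, and the right hand side is affine and continuous. So it suffices to consider $x=\omega v$, with $v\in W$ and $|\omega|=1$. If $v\in C_i$, then
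$$\dist(x,C_i)^2\leq 16\,|1-\omega|^2=32\,(1-\re\omega)=32\,\big(1-\re\phi_i(x)\big).$$
Otherwise $\dist(x,C_i)\leq8$ and $1-\re\phi_i(x)\geq1-\theta$. This proves the claim.\smallskip

Let $(T_\alpha)$ be a net as in the statement. Suppose that $\varphi\in G^*$ satisfies $n^*(\varphi)=\varphi(y_i)=1$ for some $i$, and put $\phi=\varphi\circ Q$. Then $r^*(\phi)\leq1$ and $\phi(e_i)=1$. The net $(T_\alpha^*\phi)$ lies in $B_{r^*}$ and is weak$^*$-convergent to $\phi$. Since $C_i$ contains $e_i+\rho B_Z$ for some $\rho>0$, Lemma~\ref{l unique extension} gives $\|T_\alpha^*\phi-\phi\|\to0$. By the choice of the $y_i$'s, the functionals $\phi$ of this form span $Q^*(G^*)$, which contains $F$. This proves the first conclusion.\smallskip

In particular, $\|T_\alpha^*\phi_i-\phi_i\|\to 0$, so $\phi_i(T_\alpha v)\to1$ uniformly for $v\in C_i$. As $T_\alpha(C_i)\subseteq B_r$, we deduce from \eqref{eq exposed} that
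$$\sup_{z\in S_i}\dist\big(T_\alpha e_i+\delta T_\alpha z,\ e_i+\delta S_i\big)\longrightarrow0.$$
Since $T_\alpha e_i\to e_i$, it follows that $\sup_{z\in S_i}\dist(T_\alpha z,S_i)\to0$. We also know that $T_\alpha x_i\to x_i$ and $x_i+S_i\subseteq B_p$. Hence the numbers
$$c_\alpha=\max_{1\leq i\leq m}\ \sup_{z\in S_i}p\big(T_\alpha(x_i+z)\big)$$
satisfy $\limsup_\alpha c_\alpha\leq1$. Finally, \eqref{eq sections} yields $(1-\varepsilon)p(T_\alpha)\leq c_\alpha+\varepsilon\, p(T_\alpha)$, which gives the second conclusion.
\end{proof}

No compactness of the operators is needed in our first main result.

\begin{theorem}\label{t metric} Let $X$ be a Banach space, and let $\A$ be a convex set of operators on $X$ containing $0$. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item The set of all $p\in\NX$ such that $(X,p)$ has the metric $\A$-AP has non-empty interior.
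\item $(X,p)$ has the metric $\A$-AP for every $p\in\NX$.
\item $(X,p)$ has the metric duality $\A$-AP for every $p\in\NX$.
\end{enumerate}
If they do not hold, the norms failing the metric $\A$-AP form a dense open subset of $\NX$.
\end{theorem}

\begin{proof} The implications $(c)\Rightarrow(b)\Rightarrow(a)$ are clear.\smallskip

$(a)\Rightarrow(c)$ We may assume that $\|\cdot\|$ is an interior point of the set in $(a)$. Choose $0<\delta<1$ such that every norm $r$ with $r\leq\|\cdot\|\leq(1+3\delta)r$ has the metric $\A$-AP. Fix $p\in\NX$ and $\lambda'>1$, and take $0<\varepsilon<\frac12$ with $(1-2\varepsilon)^{-1}<\lambda'$.\smallskip

Given a finite set $F\subseteq X^*$, let $r$ be the norm provided by Proposition~\ref{p faces}. There is a net $(T_\alpha)$ in $\A$, with $r(T_\alpha)\leq1$, which converges pointwise to the identity. By the proposition, $T_\alpha^*f\to f$ in norm for all $f\in F$, and eventually $p(T_\alpha)\leq\lambda'$. Thus $(X,p)$ has the $\lambda'$-bounded duality $\A$-AP for all $\lambda'>1$, and Lemma~\ref{l routine}$(a)$ gives $(c)$.\smallskip

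The last assertion follows from the failure of $(a)$ and Lemma~\ref{l routine}$(b)$.
\end{proof}

Take the finite rank operators for $\A$, and recall that the MAP passes from $(X^*,p^*)$ to $(X,p)$. We obtain the answer to the question in the introduction.

\begin{corollary}\label{c MAP} For a Banach space $X$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $(X,p)$ has the MAP for all $p$ in some non-empty open subset of $\NX$.
\item $(X,p)$ has the MAP for every $p\in\NX$.
\item $(X^*,p^*)$ has the MAP for every $p\in\NX$.
\end{enumerate}
\end{corollary}

The local condition $(a)$ is only sufficient for the constant $1$.

\begin{example} Let $X$ be a space with a monotone basis whose dual fails the AP, and let $\lambda>1$. All norms sufficiently close to the original one have the $\lambda$-BAP. However, no equivalent norm on $X^*$ has the AP.
\end{example}

\section{Renormings of spaces containing \texorpdfstring{$\ell_1$}{l1}}\label{sec: l1}

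An operator of norm $\lambda>1$ need not preserve any face of the unit ball, so the previous argument does not apply to the $\lambda$-BAP. We shall distinguish whether or not the space contains an isomorphic copy of $\ell_1$. For real scalars, the following result is due to OpenAI (see \cite{OpenAI} and \cite[\S 2]{Ma}). A complete proof for both fields is given in section~\ref{sec: revisited}.

\begin{theorem}\label{t l1} For every $\lambda\geq1$ there is an equivalent norm on $\ell_1$ failing the $\lambda$-BAP.
\end{theorem}

Approximation properties are not inherited by subspaces, so this does not immediately say anything about a space such as $C[0,1]$, where no copy of $\ell_1$ is complemented. We shall extend the norm in such a way that every operator of norm at most $\lambda$ maps the copy of $\ell_1$ almost into itself, and then correct the operator on the basis.

\begin{theorem}\label{t superspaces} Let $X$ be a Banach space containing an isomorphic copy of $\ell_1$. Then, for every $\lambda\geq1$, there is an equivalent norm on $X$ failing the $\lambda$-BCAP.
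\end{theorem}

\begin{proof} Let $Y\subseteq X$ be isomorphic to $\ell_1$. By Theorem~\ref{t l1} there are an equivalent norm $p$ on $Y$, a finite set $E\subseteq B_p$, and $0<\varepsilon<1$, such that no finite rank operator $S$ on $Y$ satisfies
\begin{equation}\label{eq forbidden}
p(S)\leq\lambda+1\quad\hbox{and}\quad p(Sy-y)<\varepsilon\quad(y\in E).
\end{equation}
We may assume that $\|y\|\leq p(y)\leq M\|y\|$ on $Y$, for some $M\geq 1$. Fix a basis $(y_n)$ of $Y$ and $L>0$ such that $p(y_n)=1$ and $\sum_n|a_n|\leq L\,p(\sum_na_ny_n)$ for all $(a_n)\in\ell_1$. For $t\geq M$ define
$$r_t(x)=\inf\{p(y)+t\|x-y\|:y\in Y\}\qquad(x\in X).$$
These norms increase with $t$, and they satisfy
$$\|x\|\leq r_t(x)\leq t\|x\|,\qquad r_t|_Y=p,\qquad t\,\dist(x,Y)\leq r_t(x).$$
Choose $t\geq M$ with $2\lambda LM/t<\varepsilon/2$. We shall show that $r_t$ fails the $\lambda$-BCAP.\smallskip

Otherwise, there is a compact operator $T$ on $X$ with $r_t(T)\leq\lambda$ and $M\|Ty-y\|<\varepsilon/2$ for all $y\in E$. The set $\{Ty_n:n\in\mathbb{N}\}$ is totally bounded, and $\dist(Ty_n,Y)\leq\lambda/t$ for all $n$. Hence there is a sequence $(v_n)$ in $Y$, taking only finitely many values, with $\|Ty_n-v_n\|\leq2\lambda/t$. The formula $S(\sum_na_ny_n)=\sum_na_nv_n$ defines a bounded finite rank operator on $Y$, and
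$$M\|Sy-Ty\|\leq\frac{2\lambda LM}{t}\,p(y)\leq\frac{\varepsilon}{2}\,p(y)\qquad(y\in Y).$$
Since $r_M\leq r_t$, for every $y\in Y$ we get
$$p(Sy)=r_M(Sy)\leq r_t(Ty)+M\|Sy-Ty\|\leq(\lambda+1)\,p(y).$$
For $y\in E$ we also have $p(Sy-y)\leq M\|Sy-Ty\|+M\|Ty-y\|<\varepsilon$. Thus $S$ satisfies \eqref{eq forbidden}, which is impossible.
\end{proof}

\section{Bounded approximation properties in every equivalent norm}\label{sec: bounded}

In this section $K$ denotes $B_{X^*}$ with the weak$^*$-topology. We need the following theorem of Haydon (see \cite{Haydon}, or the monograph \cite{vanDulst}), in which no separability is assumed. \emph{If $X$ does not contain $\ell_1$, then every $\xi\in X^{**}$ is measurable with respect to every Radon probability measure $\nu$ on $K$, and}
\begin{equation}\label{eq barycentric}
\int_K\xi(f)\,d\nu(f)=\xi(b_\nu),\qquad\hbox{\emph{where} } b_\nu(x)=\int_Kf(x)\,d\nu(f)\quad(x\in X).
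\end{equation}
The complex case follows from the real one. Indeed, if a complex space does not contain complex $\ell_1$, every bounded sequence in it has a weakly Cauchy subsequence \cite{Dor}. The underlying real space then does not contain real $\ell_1$, and the theorem applies to the real and imaginary parts of $\xi$. By linearity, \eqref{eq barycentric} holds for all scalar Radon measures on $K$.\smallskip

The norms employed in \cite{FigielJohnson} give a large weight to a finite dimensional set of functionals. We shall give that weight to a weak$^*$-compact set carrying most of a prescribed measure.

\begin{lemma}\label{l Lusin norm} Suppose that $X$ does not contain $\ell_1$. Let $\mu$ be a Radon probability measure on $K$, let $\Xi\subseteq B_{X^{**}}$ and $F\subseteq K$ be finite, and let $0<\eta<1$. Then there exist $r\in\NX$ and vectors $x_\xi\in X$ $(\xi\in\Xi)$ satisfying:
\begin{enumerate}[$(a)$]
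\item $r\leq\|\cdot\|$, and $r^*(f)\leq1$ for all $f\in F$.
\item $\displaystyle\int_Kr^*(f)\,d\mu(f)\leq1+\eta$.
\item $r^{**}(\xi-x_\xi)\leq2\eta$ for all $\xi\in\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof} By the theorems of Haydon and Lusin, there is a compact set $L\subseteq K$ with $\mu(K\setminus L)\leq\eta^2$ such that $\xi|_L$ is continuous for every $\xi\in\Xi$. Adding finitely many points to $L$ preserves these properties, so we may assume that $F\subseteq L$. Let $R:X\to C(L)$ be given by $(Rx)(f)=f(x)$, and set
$$r(x)=\max\{\|Rx\|_\infty,\ \eta\|x\|\}\qquad(x\in X).$$
Then $\eta\|\cdot\|\leq r\leq\|\cdot\|$. The weak$^*$-lower semicontinuous function $r^*$ is at most $1$ on $L$ and at most $1/\eta$ on $K$. This gives $(a)$ and $(b)$.\smallskip

Fix $\xi\in\Xi$. By \eqref{eq barycentric}, $\xi(R^*\nu)=\int_L\xi\,d\nu$ for every $\nu\in C(L)^*$. In other words, $R^{**}\xi$ is the element $\xi|_L$ of $C(L)$. By Goldstine's theorem it lies in the weak closure of $R(B_X)$, which is also the norm closure. Choose $x_\xi\in B_X$ with $\|R^{**}\xi-Rx_\xi\|\leq\eta$. The map $x\mapsto(Rx,\eta x)$ is an isometry from $(X,r)$ into $C(L)\oplus_\infty X$, so its second adjoint is an isometry too. Therefore
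$$r^{**}(\xi-x_\xi)=\max\{\|R^{**}(\xi-x_\xi)\|,\ \eta\|\xi-x_\xi\|\}\leq2\eta,$$
which is $(c)$.
\end{proof}

\begin{theorem}\label{t bounded} Let $X$ be a Banach space, let $\A$ be a convex set of compact operators on $X$ containing $0$, and let $\lambda\geq1$. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $(X,p)$ has the $\lambda$-bounded $\A$-AP for every $p\in\NX$.
\item $(X,p)$ has the $\lambda$-bounded duality $\A$-AP for every $p\in\NX$.
\end{enumerate}
If they hold, $X$ does not contain $\ell_1$.
\end{theorem}

\begin{proof} Clearly $(b)$ implies $(a)$. Assume $(a)$. By Theorem~\ref{t superspaces}, $X$ does not contain $\ell_1$. Since $(a)$ does not depend on which equivalent norm is called $\|\cdot\|$, it suffices to prove $(b)$ for $p=\|\cdot\|$.\smallskip

Fix finite sets $\Xi\subseteq B_{X^{**}}$ and $F\subseteq K$, and $0<\varepsilon<1$. Consider the convex set
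$$\mathcal{S}=\{T\in\A: |\xi(T^*f-f)|<\varepsilon\hbox{ for all }\xi\in\Xi,\ f\in F\}.$$
By Lemma~\ref{l routine}$(c)$, we only have to find $T\in\mathcal{S}$ with $\|T\|<\lambda+\varepsilon$. For $T\in\A$ define $h_T(f)=\|T^*f\|$ $(f\in K)$. The function $h_T$ is continuous on $K$ because $T$ is compact, and its maximum is $\|T\|$.\smallskip

\noindent\emph{Claim: for each Radon probability measure $\mu$ on $K$ there is $T\in\mathcal{S}$ with $\int_Kh_T\,d\mu<\lambda+\varepsilon$.}\smallskip

Take $\eta>0$ with $(2\lambda+3)\eta<\varepsilon$, and let $r$ and $x_\xi$ be given by Lemma~\ref{l Lusin norm}. By $(a)$ there is $T\in\A$ with $r(T)\leq\lambda$ and $\|Tx_\xi-x_\xi\|<\eta$ for all $\xi\in\Xi$. For $\xi\in\Xi$ and $f\in F$ we have
$$\begin{aligned}|\xi(T^*f-f)|&\leq r^{**}(\xi-x_\xi)\,r^*(T^*f-f)+|f(Tx_\xi-x_\xi)|\\ &\leq2\eta(\lambda+1)+\eta<\varepsilon,\end{aligned}$$
so $T\in\mathcal{S}$. Since $r\leq\|\cdot\|$, we also have $\|T^*f\|\leq r^*(T^*f)\leq\lambda\, r^*(f)$ for all $f\in K$. Integrating, we get $\int_Kh_T\,d\mu\leq\lambda(1+\eta)<\lambda+\varepsilon$. This proves the claim, and shows in particular that $\mathcal{S}\neq\emptyset$.\smallskip

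Suppose now that $\|T\|\geq\lambda+\varepsilon$ for all $T\in\mathcal{S}$. Then the non-empty convex sets
$$\begin{aligned}\mathcal{H}&=\{h\in C(K,\mathbb{R}):h\geq h_T\hbox{ for some }T\in\mathcal{S}\},\\ \mathcal{O}&=\{h\in C(K,\mathbb{R}):\max h<\lambda+\varepsilon\}\end{aligned}$$
are disjoint, and $\mathcal{O}$ is open. The Hahn--Banach theorem gives a non-zero real Radon measure $\mu$ on $K$ with
$$\sup_{h\in\mathcal{O}}\int_Kh\,d\mu\leq\inf_{h\in\mathcal{H}}\int_Kh\,d\mu<\infty.$$
As $\mathcal{O}$ contains all non-positive functions, $\mu$ is positive, and we may take it to be a probability. The supremum then equals $\lambda+\varepsilon$. Hence $\int_Kh_T\,d\mu\geq\lambda+\varepsilon$ for all $T\in\mathcal{S}$, contradicting the claim.
\end{proof}

Since the $\lambda$-BAP descends from a dual space to its predual, we arrive at the announced form of the Figiel--Johnson theorem.

\begin{corollary}\label{c BAP} Let $X$ be a Banach space and $\lambda\geq1$. Then the following statements are equivalent:
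\begin{enumerate}[$(a)$]
\item $(X,p)$ has the $\lambda$-BAP for every $p\in\NX$.
\item $(X^*,p^*)$ has the $\lambda$-BAP for every $p\in\NX$.
\end{enumerate}
The implication $(a)\Rightarrow(b)$ also holds for the $\lambda$-BCAP.
\end{corollary}

Thus the supremum of the approximation constants of $(X,p)$, for $p\in\NX$, equals the corresponding supremum for $(X^*,p^*)$. This number is $1$ for $c_0$, and it is infinite for every space containing $\ell_1$. We do not know whether it can take any other value.

\section{Applications: generic norms, Banach lattices and JB\texorpdfstring{$^*$}{*}-triples}\label{sec: applications}

The norms in Theorem~\ref{t superspaces} may be very far from the original one. By combining that result with Theorem~\ref{t metric}, we see that an arbitrarily small perturbation is enough to destroy the MAP.

\begin{corollary}\label{c generic} Let $X$ be a Banach space containing an isomorphic copy of $\ell_1$. Then the norms failing the $1$-BCAP form a dense open subset of $\NX$. For every such norm $p$, both $(X,p)$ and $(X^*,p^*)$ fail the MAP.
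\end{corollary}

This applies to $\ell_1$, $L_1[0,1]$, $C[0,1]$ and $\ell_\infty$. The duals of these spaces have the AP, which is an isomorphic property. So, on each of them, the norms whose duals have the AP but not the MAP contain a dense open set.\smallskip

In some classes of spaces the necessary conditions we have obtained are also sufficient. We refer to \cite{FriedmanRusso85} for complex JB$^*$-triples, and to \cite{IKR} for real JB$^*$-triples, which are the closed real subtriples of the complex ones. These classes contain all complex and real C$^*$-algebras, respectively.

\begin{theorem}\label{t classes} Let $X$ be a real Banach lattice, or a real or complex JB$^*$-triple. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ has the MAP for all norms in some non-empty open subset of $\NX$.
\item $X$ has the MAP in every equivalent norm.
\item There is $\lambda\geq1$ such that $X$ has the $\lambda$-BAP in every equivalent norm.
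\item $X$ does not contain $\ell_1$, and $X^*$ has the AP.
\end{enumerate}
For JB$^*$-triples, the second condition in $(d)$ follows from the first.
\end{theorem}

\begin{proof} Corollary~\ref{c MAP} gives $(a)\Leftrightarrow(b)$, the implication $(b)\Rightarrow(c)$ is trivial, and $(c)\Rightarrow(d)$ follows from Theorem~\ref{t bounded}.\smallskip

$(d)\Rightarrow(b)$ It suffices to show that $X^*$ has the Radon--Nikod\'ym property (RNP). Indeed, each $(X^*,p^*)$ is then a dual space with the RNP and the AP. It therefore has the MAP \cite[Theorem VIII.4.1]{DiestelUhl}, and so does $(X,p)$. For Banach lattices not containing $\ell_1$, the RNP of the dual is a theorem of H.P. Lotz (see \cite{DiestelUhl,GhoussoubSaab}).\smallskip

The corresponding fact for JB$^*$-triples is also known (cf. \cite{BartonGodefroy}). We recall an argument which gives the last assertion as well. Let $X$ be a complex JB$^*$-triple not containing $\ell_1$. By \cite{Haydon}, $B_{X^*}$ is the norm closed convex hull of its extreme points. Hence $X^{**}$ coincides with its atomic part \cite{FriedmanRusso85}, and $X^*$ is an $\ell_1$-sum of preduals of Cartan factors \cite{FriedmanRusso86}. Each summand is isomorphic to a complemented subspace of the trace class on some Hilbert space, and thus has the RNP and the AP. Both properties pass to $\ell_1$-sums.\smallskip

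If $X$ is a real JB$^*$-triple, its complexification $\mathcal{X}$ is a complex JB$^*$-triple \cite{IKR}, isomorphic to $X\oplus X$ as a real space. If $X$ does not contain $\ell_1$, neither does $\mathcal{X}$, by Rosenthal's $\ell_1$-theorem. The space $X^*$ is isomorphic to a complemented real subspace of $\mathcal{X}^*$, so it has the RNP and the AP.
\end{proof}

\section{Epilogue: renormings of \texorpdfstring{$\ell_1$}{l1} revisited}\label{sec: revisited}

We finish with the promised proof of Theorem~\ref{t l1}, which uses none of the previous results. As usual since \cite{Enflo}, the obstruction is a trace. Here it comes from a counting identity on the Cantor group $\Delta=\mathbb{F}_2^{\mathbb{N}}$, which we equip with its Haar probability measure.

\begin{lemma}\label{l six} There are a space $Y$ isometric to $\ell_1$, elements $y_0\in Y$ and $\pi\in Y^*$ with $\pi(y_0)=1$, weak$^*$-continuous maps $f_l:\Delta\to B_{Y^*}$, and locally constant maps $g_{l,n}:\Delta\to B_Y$ $(1\leq l\leq6,\ n\in\mathbb{N})$, satisfying:
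\begin{enumerate}[$(a)$]
\item $\displaystyle\sum_{l=1}^6\langle f_l(s),g_{l,n}(t)\rangle=0$ for all $s,t\in\Delta$ and $n\in\mathbb{N}$.
\item $\displaystyle\lim_n\sum_{l=1}^6\int_\Delta\langle f_l(t),y\rangle\,g_{l,n}(t)\,dt=\pi(y)y_0$ for all $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof} For $x\in\Delta$ let $\nu(x)$ be the index of its first non-zero coordinate, with $\nu(0)=\infty$. The linear map $\sigma(a,b)=(b,a+b)$ permutes cyclically the three non-zero vectors of $\mathbb{F}_2^2$. Let $\alpha:\Delta\to\Delta$ apply $\sigma$ to each pair $(x_{2j-1},x_{2j})$, $j\geq 1$. Let $\beta:\Delta\to\Delta$ fix $x_1$ and apply $\sigma$ to each pair $(x_{2j},x_{2j+1})$, $j\geq 1$. Both maps are continuous group automorphisms, so they preserve the Haar measure.\smallskip

Let $\kappa_n$ be the characteristic function of $\{x:\nu(x)\in\{1,3,\ldots,2n+1\}\}$, and let $w(x)=(-1)^{x_1}$. Set $d_n(x)=(-1)^{x_{2n+2}}$ if $\nu(x)\geq2n+2$, and $d_n(x)=0$ otherwise. Exactly two of the non-zero vectors of $\mathbb{F}_2^2$ have a non-zero first coordinate. This gives the following values:
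$$\begin{array}{c|ccc}
\nu(x)&\sum_{i=0}^2\kappa_n(\alpha^ix)&\sum_{i=0}^2\kappa_n(\beta^ix)&w(x)-d_n(x)\\[2pt] \hline
1&2&3&-1\\
2,\ldots,2n+1&2&1&1\\
2n+2&2&0&2\\
>2n+2&0&0&0
\end{array}$$
Consequently, for all $x\in\Delta$,
\begin{equation}\label{eq counting}
\kappa_n(\beta x)+\kappa_n(\beta^2x)-\kappa_n(\alpha x)-\kappa_n(\alpha^2x)-d_n(x)+w(x)=0.
\end{equation}

Let $\mathcal{C}$ be the countable set of all continuous functions from $\Delta$ to $\{0,1,-1\}$, and let $Y=\ell_1(\mathcal{C})$, with unit vectors $e_h$. For $h\in\mathcal{C}$ and $t\in\Delta$ write $h^t=h(\cdot+t)$ and $[h]=\frac12(e_h-e_{-h})$. Define $\delta_s\in B_{Y^*}$ by $\delta_s(e_h)=h(s)$. The map $s\mapsto\delta_s$ is weak$^*$-continuous, the map $t\mapsto[h^t]$ is locally constant, and $\delta_s([h^t])=h(s+t)$. We set
$$\begin{array}{c|cccccc}
l&1&2&3&4&5&6\\ \hline
f_l(s)&\delta_{\beta s}&\delta_{\beta^2s}&\delta_{\alpha s}&\delta_{\alpha^2s}&\delta_s&\delta_s\\[3pt]
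g_{l,n}(t)&[\kappa_n^{\beta t}]&[\kappa_n^{\beta^2t}]&-[\kappa_n^{\alpha t}]&-[\kappa_n^{\alpha^2t}]&-[d_n^{\,t}]&[w^t]
\end{array}$$
Since $\alpha$ and $\beta$ are additive, $(a)$ is the identity \eqref{eq counting} for $x=s+t$.\smallskip

In $(b)$, the first four integrals cancel, by the invariance of the measure. The fifth one defines a contraction of the variable $y$. Changing the coordinate $t_{2n+2}$ reverses the sign of $[d_n^{\,t}]$, so this contraction vanishes at $e_h$ whenever $h$ does not depend on that coordinate. Each $h\in\mathcal{C}$ depends on finitely many coordinates, and hence the fifth integral tends to $0$ for every $y\in Y$. Finally, $[w^t]=w(t)[w]$, so the sixth integral equals $\pi(y)y_0$, where
$$y_0=[w],\qquad\pi(y)=\int_\Delta\delta_t(y)\,w(t)\,dt.$$
We have $\pi(y_0)=\int_\Delta w(t)^2\,dt=1$, as required.
\end{proof}

The six pairs of maps will be merged into a single pair with the aid of some almost orthogonal bases.

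\begin{lemma}\label{l frames} For each $\eta>0$ there are $N\in\mathbb{N}$, a finite set $\Gamma$, and vectors $\zeta_l(c)\in\mathbb{R}^N$ $(1\leq l\leq6,\ c\in\Gamma)$ such that, for all $l,l'$ and all $c,c'\in\Gamma$,
$$\big|\langle\zeta_l(c),\zeta_{l'}(c')\rangle-\delta_{ll'}\delta_{cc'}\big|\leq\eta,\qquad\frac1{|\Gamma|}\sum_{c\in\Gamma}\zeta_l(c)\,\zeta_{l'}(c)^{\top}=\frac{\delta_{ll'}}{N}\,I_N.$$
\end{lemma}

\begin{proof} Let $k\geq\eta^{-2}$ be a power of $2$, and let $H$ be the normalised Walsh matrix of order $k$. It is symmetric and orthogonal, with entries $\pm k^{-1/2}$. Put $\Sigma=\{1,-1\}^6$, and let $J$ be the disjoint union of $\{1,\ldots,6\}$ and $\Sigma$. Identify $(\mathbb{R}^k)^{\otimes J}$ with $\mathbb{R}^N$, with unit vectors $u_1,\ldots,u_N$. For $j\in J$, let $H_j$ act as $H$ on the $j$th factor and as the identity on the others. The $H_j$'s are commuting symmetric involutions, and the entries of any non-empty product of distinct $H_j$'s have modulus at most $k^{-1/2}\leq\eta$.\smallskip

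Set $\Gamma=\Sigma\times\{1,\ldots,N\}$ and $\zeta_l(\tau,a)=\tau_l\,H_lH_\tau u_a$. The inner product of $\zeta_l(\tau,a)$ and $\zeta_{l'}(\tau',a')$ equals $\delta_{aa'}$ if $(l,\tau)=(l',\tau')$. Otherwise it is, up to sign, an entry of a non-empty product of distinct $H_j$'s. This proves the first assertion. For fixed $\tau$, the average of $\zeta_l(\tau,a)\zeta_{l'}(\tau,a)^\top$ over $a$ is $N^{-1}\tau_l\tau_{l'}H_lH_{l'}$. Averaging over $\tau$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t l1}] Choose $\eta>0$ with $36\,\eta\lambda<1$. We keep the notation of Lemmas~\ref{l six} and \ref{l frames}. The space $V=\mathbb{K}^N\otimes Y=Y^N$ is isomorphic to $\ell_1$, and its dual is $\mathbb{K}^N\otimes Y^*$ under the natural bilinear pairing. For $c\in\Gamma$ and $t\in\Delta$ put
$$\Phi(c,t)=\sum_{l=1}^6\zeta_l(c)\otimes f_l(t)\in V^*,\qquad G_n(c,t)=\sum_{l=1}^6\zeta_l(c)\otimes g_{l,n}(t)\in V.$$
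These elements are bounded uniformly in $c$, $t$ and $n$. Lemma~\ref{l six}$(a)$ and the first assertion of Lemma~\ref{l frames} give
$$|\langle \Phi(c,s),G_n(c',t)\rangle|\leq36\,\eta\qquad(c,c'\in\Gamma,\ s,t\in\Delta,\ n\in\mathbb{N}).$$
Choose $\rho>0$ such that $\rho\|\Phi(c,s)\|\leq36\,\eta$ for all $c$ and $s$. Let $p$ be the equivalent norm on $V$ whose unit ball is the closed absolutely convex hull of $\rho B_V$ and all the vectors $G_n(c,t)$. Then
\begin{equation}\label{eq small}
p(G_n(c,t))\leq1,\qquad p^*(\Phi(c,t))\leq36\,\eta.
\end{equation}

Write $v_a=u_a\otimes y_0$ and $\pi_a=u_a\otimes\pi$, so that $\pi_a(v_a)=1$ for $1\leq a\leq N$. Lemma~\ref{l six}$(b)$ and the second assertion of Lemma~\ref{l frames} show that
$$\lim_n\frac1{|\Gamma|}\sum_{c\in\Gamma}\int_\Delta\langle \Phi(c,t),v\rangle\,G_n(c,t)\,dt=\frac1N\sum_{a=1}^N\pi_a(v)\,v_a$$
for every elementary tensor $v$, and hence for every $v\in V$. Applying a functional $\psi\in V^*$ to this identity, we obtain
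$$\lim_n\frac1{|\Gamma|}\sum_{c\in\Gamma}\int_\Delta\langle \Phi(c,t),S\,G_n(c,t)\rangle\,dt=\frac1N\sum_{a=1}^N\pi_a(Sv_a)$$
for the operator $S=\psi(\cdot)v$. By linearity, the same holds for every finite rank operator $S$ on $V$. It now follows from \eqref{eq small} that
$$\Big|\frac1N\sum_{a=1}^N\pi_a(Sv_a)\Big|\leq36\,\eta\,p(S)$$
for all such $S$. If $(V,p)$ had the $\lambda$-BAP, the left hand side could be made arbitrarily close to $1$ with $p(S)\leq\lambda$. This contradicts $36\,\eta\lambda<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BartonGodefroy} T. Barton, G. Godefroy, Remarks on the predual of a JB$^*$-triple, \emph{J. London Math. Soc.} (2) \textbf{34} (1986), 300--304.

\bibitem{Casazza} P.G. Casazza, Approximation properties, in \emph{Handbook of the Geometry of Banach Spaces, Vol. I}, North-Holland, Amsterdam, 2001, 271--316.

\bibitem{DiestelUhl} J. Diestel, J.J. Uhl, Jr., \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., Providence, 1977.

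\bibitem{Dor} L.E. Dor, On sequences spanning a complex $\ell_1$ space, \emph{Proc. Amer. Math. Soc.} \textbf{47} (1975), 515--516.

\bibitem{vanDulst} D. van Dulst, \emph{Characterizations of Banach Spaces not Containing $\ell^1$}, CWI Tract 59, Amsterdam, 1989.

\bibitem{Enflo} P. Enflo, A counterexample to the approximation problem in Banach spaces, \emph{Acta Math.} \textbf{130} (1973), 309--317.

\bibitem{FigielJohnson} T. Figiel, W.B. Johnson, The approximation property does not imply the bounded approximation property, \emph{Proc. Amer. Math. Soc.} \textbf{41} (1973), 197--200.

\bibitem{FJP} T. Figiel, W.B. Johnson, A. Pe{\l}czy\'nski, Some approximation properties of Banach spaces and Banach lattices, \emph{Israel J. Math.} \textbf{183} (2011), 199--231.

\bibitem{FriedmanRusso85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

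\bibitem{FriedmanRusso86} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

\bibitem{GhoussoubSaab} N. Ghoussoub, E. Saab, On the weak Radon--Nikod\'ym property, \emph{Proc. Amer. Math. Soc.} \textbf{81} (1981), 81--84.

\bibitem{GodefroySaphar} G. Godefroy, P.D. Saphar, Duality in spaces of operators and smooth norms on Banach spaces, \emph{Illinois J. Math.} \textbf{32} (1988), 672--695.

\bibitem{Haydon} R. Haydon, Some more characterizations of Banach spaces containing $\ell_1$, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{80} (1976), 269--276.

\bibitem{IKR} J.M. Isidro, W. Kaup, A. Rodr\'{\i}guez-Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

\bibitem{Johnson} W.B. Johnson, A complementary universal conjugate Banach space and its relation to the approximation problem, \emph{Israel J. Math.} \textbf{13} (1972), 301--310.

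\bibitem{LPSZ} L. Li, A.M. Peralta, S. Su, J. Zhang, Uniqueness of Hahn--Banach extensions and inner ideals in real C$^*$-algebras and real JB$^*$-triples, arXiv preprint, 2025.

\bibitem{LimaOja} \AA. Lima, E. Oja, The weak metric approximation property, \emph{Math. Ann.} \textbf{333} (2005), 471--484.

\bibitem{LissitsinOja} A. Lissitsin, E. Oja, The convex approximation property of Banach spaces, \emph{J. Math. Anal. Appl.} \textbf{379} (2011), 616--626.

\bibitem{Ma} Y. Ma, The approximation property without the bounded approximation property in a separable Banach space and its dual, preprint, 2026, arXiv:2611.07930.

\bibitem{Oja} E. Oja, Lifting bounded approximation properties from Banach spaces to their dual spaces, \emph{J. Math. Anal. Appl.} \textbf{323} (2006), 666--679.

\bibitem{OpenAI} OpenAI, A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces, preprint, 2026, \texttt{github.com/openai/math}.

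\end{thebibliography}

\end{document}
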